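# The Sharp Gap and the Zero Modes of the Hidden Charge in Biased Rabi Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** At integer bias $m$ the asymmetric quantum Rabi model conserves a hidden charge whose sign replaces parity. This charge was recently shown to have no zero modes. We prove the optimal quantitative version: at coupling $g$ and tunneling $\delta$, every eigenvalue of the charge has magnitude at least $(m-1)!\,|\delta|\,e^{-2g^2}/(2g)^m$. The proof starts by writing the charge as a product of $m$ commuting factors at fixed energy. The same product gives the charge of the biased anisotropic Rabi–Stark model at every order, where only low orders were known. In this wider family zero modes do occur, and we determine all of them. They allow a level to reverse its hidden parity without meeting another level. At each true crossing the two charges are nonzero and opposite, and an exact interference signal gives the mixing caused by a change in bias.

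---

A conserved charge can sort states by its sign only while it stays away from zero. In the quantum Rabi model this is automatic, because the charge is ordinary parity [1]. A bias removes that parity. When the bias equals $m$ oscillator quanta, levels cross again [1–3] and a hidden charge $J_m$ commutes with the Hamiltonian [4–6]. Its eigenvalues depend on the energy, and some become exponentially small at strong coupling. Crossings also return, at rescaled biases, in models with anisotropic or Stark coupling [7]. How close can the hidden charge come to zero, and can it reach zero in these wider models?

Most earlier results concern the asymmetric quantum Rabi model (AQRM) itself. Reyes-Bustos, Braak, and Wakayama proved that $J_m$ exists and conjectured that it has no kernel [5]. Kollar and Dutta expressed it as an ordered continuant [8]. Li *et al.* [9] then excluded zero modes for every $m$, proved the conjectured formula for $J_m^2$ [10], and related mirror interference to bias mixing. Their exclusion argument gives no lower bound on the charge. For anisotropic and Stark couplings, charges have been computed only at low orders [11], and Ref. [8] leaves the general construction open. We supply that construction, classify its zero modes, and find the sharp lower bound for isotropic coupling.

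In units of the oscillator frequency, the Hamiltonian is

$$
h=(1+U\sigma_z)a^\dagger a+g\big[(a+a^\dagger)\sigma_x+\kappa(a-a^\dagger)\,i\sigma_y\big]+\frac\epsilon2\sigma_x+\delta\sigma_z ,\tag{1}
$$

with $g>0$, $|\kappa|<1$, $|U|<1$, and real $\delta$. The rotating and counter-rotating couplings are $g(1\pm\kappa)$. The AQRM is the case $\kappa=U=0$. Put

$$
\eta=\sqrt{1-\kappa^2},\qquad \alpha=\frac{g\eta}{\sqrt{1-U^2}},\qquad \lambda=\frac{2\alpha}{\eta^2},\qquad \epsilon=m\,\eta\sqrt{1-U^2}.\tag{2}
$$

Integer $m$ is the bias condition of Refs. [7,11]. No two levels meet at noninteger $m$, and we take $m=1,2,\ldots$. Oscillator reflection is $P_a=(-1)^{a^\dagger a}$, and ordinary parity $P=\sigma_zP_a$ reverses the bias. Proofs are given in the Supplemental Material.

To build a charge, we look for a second way to reverse the bias. We use the non-Hermitian number operator $\mathcal N=(a^\dagger+\alpha)(a-\alpha)$, as in Ref. [8]. At energy $e$, define

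$$
\bar e=\frac{e+U\delta}{1-U^2},\qquad \mu=\bar e-\alpha^2,\qquad \nu=\mu+\alpha\lambda-\frac m2,\qquad
B_\pm(n)=\frac{\delta+U\bar e\pm\kappa(n-\mu)}{\eta}.\tag{3}
$$

In a suitable spin basis, the bias enters the stationary equation only through the two terms $\mathcal N-\nu$ and $\mathcal N-\nu-m$. Reversing the bias interchanges them. So does rescaling the eigencomponents of $\mathcal N$ by a ratio of gamma functions, an Euler transformation of the kind known for confluent Heun equations [12]. At integer $m$ this ratio is a polynomial. Composing the two reversals gives

$$
J_m=\lambda^{-m}P\prod_{j=0}^{m-1}\big(\nu+j+\Theta-\mathcal N\big)\Big|_{e\to h},\qquad
\Theta=\tfrac12A^{-1/2}(1-\kappa\sigma_z-\eta\sigma_x)A^{1/2},\tag{4}
$$

where $A=1+U\sigma_z$. The product is expanded in $e$, and each power of $h$ is placed on the right. This operator is self-adjoint and commutes with $h$ throughout the family (1). For the AQRM it is the charge of Ref. [9], with the same normalization.

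A single recurrence gives both the magnitude of the charge and the positions of the crossings:

$$
\begin{aligned}
Y_{n+1}&=(n-\nu)(\nu+m-n)\,Y_n+B_+(n)\,X_n,\\
X_{n+1}&=\lambda^2(n+1)\,X_n+B_-(n+1)\,Y_{n+1}.
\end{aligned}\tag{5}
$$

Let $(X_n,Y_n)$ start from $(B_-(0),1)$ at $n=0$. Let $(\hat X_n,\hat Y_n)$ start from $(1,0)$ at $n=\nu$, which need not be an integer. Then

$$
J_m^2=p_m(h),\qquad p_m(e)=\Big(\frac{2\alpha}{\lambda^3}\Big)^m\hat X_{\nu+m}.\tag{6}
$$

Equation (6) alone does not bound the charge, because a low level can lie exponentially close to a root of $p_m$. We therefore use the wavefunction as well. For the AQRM, where $\alpha=g$, every eigenvalue $q$ of $J_m$ satisfies

$$
\boxed{\;|q|\ \ge\ \frac{(m-1)!}{(2g)^m}\,|\delta|\,e^{-2g^2}\;}\tag{7}
$$

for all $m\ge1$, $g>0$, and real $\delta$. The coefficient of $|\delta|$ is optimal for each $m$ and $g$: in the ground state, the ratio of the two sides tends to one as $\delta\to0$. For isotropic coupling with a Stark term, Eq. (7) holds level by level after replacing $g$ by $\alpha$ and $\delta$ by $(\delta+Ue)/(1-U^2)$.

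This effective tunneling can vanish at nonzero $\delta$. When does the charge vanish? Write $N=\nu+m$. Throughout the family (1), a zero mode of energy $e$ exists exactly when

$$
N\in\{0,\ldots,m-1\}\ \text{ and }\ X_N=0,\qquad\text{or}\qquad N\in\{m,m+1,\ldots\}\ \text{ and }\ p_m(e)=0.\tag{8}
$$

Each zero mode is a nondegenerate level with a finite expansion in the oscillator displaced by $\alpha$. Only finitely many occur at given parameters. For $U\ge0$ there are none if

$$
\delta>\delta_*=(U+|\kappa|)\Big(\frac m2+\alpha\lambda\Big)-U\alpha^2 .\tag{9}
$$

For $\kappa\ge0$ this threshold is attained: at $\delta=\delta_*$, a coherent state times a fixed spinor has zero charge. In the AQRM, $\delta_*=0$, which recovers the exclusion theorem of Ref. [9].

For isotropic coupling we can follow a level through its zero mode. The lowest $m$ levels are always nondegenerate, and level $n$, counted from zero, has hidden parity

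$$
\operatorname{sgn}q_n=(-1)^{m-1-n}\operatorname{sgn}\!\Big[\delta+U\Big(n-\frac m2-\frac{g^2}{1-U^2}\Big)\Big],\qquad 0\le n<m.\tag{10}
$$

For $U\ne0$, the level therefore changes sector at $g^2=(1-U^2)(\delta/U+n-m/2)$ whenever this number is positive. The change occurs at $e=-\delta/U$, an energy at which the unbiased model has level crossings [13]. Here it occurs with no crossing, so hidden parity need not be constant along an isolated level.

True crossings behave differently. The energy $e$ is doubly degenerate exactly when $\nu$ is a nonnegative integer and $X_\nu=0$. At every such point $p_m(e)>0$, and the doublet has real orthonormal states $\psi_\pm$ with charges $\pm q$, $q=\sqrt{p_m(e)}$.

To read their coherence, use $R_t=\mathcal D(\xi)(-t)^{a^\dagger a}\mathcal D(\xi)^\dagger$, with $\mathcal D(\xi)=e^{\xi(a^\dagger-a)}$, $\xi=-\alpha(1-t)/(1+t)$, and $0<t\le1$. This is displaced parity as recorded by a photon counter of efficiency $(1+t)/2$ [14]. In the state $(\psi_++i\psi_-)/\sqrt2$,

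$$
\langle\sigma_yR_t\rangle=C\,e^{-2\alpha^2(1-t)/(1+t)}\,t^{\nu}(1-t)^m,\qquad C\ne0 .\tag{11}
$$

The two exponents identify the crossing family and the bias order. The amplitude gives the matrix element through which a change in bias mixes the doublet:

$$
\langle\psi_+|\sigma_x|\psi_-\rangle=\frac{m!\,C}{\lambda^m q}.\tag{12}
$$

This carries the interference–mixing relation of Ref. [9] over to the whole family.

In summary, one product formula gives the hidden charge of the biased Rabi model with anisotropic and Stark couplings at every order. In the AQRM the charge obeys the optimal bound (7) at all couplings and tunnelings. In the wider family it vanishes precisely on the finite states (8), and never at a level crossing. We have not obtained a quantitative counterpart of Eq. (7) for $\kappa\ne0$.

---

# Supplemental Material

Section S1 reduces the stationary equation to a recurrence and locates the crossings. Section S2 constructs the charge, and Sec. S3 finds its zero modes. Section S4 proves the sharp bound and the parity rule. Section S5 derives the interference signal. We write $(x)_m=x(x+1)\cdots(x+m-1)$, and $h_{\pm m}$ when the sign of the bias matters.

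## S1. The stationary equation and its crossings

Since $|U|<1$, the Hamiltonian is self-adjoint on the domain of $a^\dagger a$ and has compact resolvent. Iterating the eigenvalue equation shows that eigenvectors have rapidly decreasing Fock coefficients. All polynomial operators below act on such vectors. The matrix of $h$ is real, so eigenvectors can be chosen real.

### A. A spin basis that isolates the bias

For now $m$ is any real number. From Eqs. (1)–(3),

$$
A^{-1/2}(h-e)A^{-1/2}=a^\dagger a-\bar e+(\delta+U\bar e)\sigma_z+\frac{m\eta}2\sigma_x+\frac\alpha\eta\big[(a+a^\dagger)\sigma_x+\kappa(a-a^\dagger)i\sigma_y\big].\tag{S1}
$$

Let $O=\sqrt{(1+\kappa)/2}\,\sigma_z+\sqrt{(1-\kappa)/2}\,\sigma_x$ and $W=A^{-1/2}O$. Then $O^2=1$ and

$$
O\sigma_zO=\kappa\sigma_z+\eta\sigma_x,\qquad O\sigma_xO=\eta\sigma_z-\kappa\sigma_x,\qquad O\sigma_yO=-\sigma_y .
$$

Multiplying Eq. (S1) by $\sigma_z$ on the left and conjugating by $O$ gives

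$$
\begin{aligned}
W^{\mathsf T}\sigma_z(h-e)W={}&(a^\dagger a-\bar e)(\kappa\sigma_z+\eta\sigma_x)+\delta+U\bar e\\
&-\Big[\frac{m\eta}2+\frac\alpha\eta(a+a^\dagger)\Big]i\sigma_y+\frac{\alpha\kappa}\eta(a-a^\dagger)(\eta\sigma_z-\kappa\sigma_x).
\end{aligned}
$$

Insert $a^\dagger a-\bar e=\mathcal N-\mu-\alpha(a-a^\dagger)$. The diagonal entries become $\eta B_\pm(\mathcal N)$. The lower-left entry is $\eta(\mathcal N-\mu+m/2+\lambda a^\dagger)$, and the upper-right entry is $\eta(\mathcal N-\mu-m/2-\lambda a)$. With $w=a^\dagger+\alpha$ and $d=a-\alpha$, exchanging the rows yields

$$
\mathcal L_m=\eta^{-1}\sigma_xW^{\mathsf T}\sigma_z(h_m-e)W=
\begin{pmatrix}\mathcal N-\nu+\lambda w&B_-(\mathcal N)\\ B_+(\mathcal N)&\mathcal N-\nu-m-\lambda d\end{pmatrix}.\tag{S2}
$$

Reversing the bias interchanges $\nu$ and $\nu+m$ and changes nothing else.

In the Bargmann representation, $a^\dagger=z$ and $a=\partial_z$. Write $\psi=W(u,v)^{\mathsf T}$ and $u=e^{\alpha z}\tilde u(w)$, with $\tilde u=\sum_nu_nw^n$, and likewise for $v$. On these series $\mathcal N=w\partial_w$ and $d=\partial_w$. The stationary equation becomes

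$$
\begin{aligned}
(n-\nu)u_n+\lambda u_{n-1}+B_-(n)v_n&=0,\\
(n-\nu-m)v_n-\lambda(n+1)v_{n+1}+B_+(n)u_n&=0.
\end{aligned}\tag{S3}
$$

For a physical state the series are entire. We call the state *finite* if they terminate.

To clear denominators, choose numbers with $c_{n+1}=\lambda(n+1)(\nu-n)c_n$ and put

$$
Y_n=c_nv_n,\qquad X_n=c_n[\lambda u_{n-1}+B_-(n)v_n].\tag{S4}
$$

The first line of Eq. (S3) says $X_n=(\nu-n)c_nu_n$. Substitution then gives Eq. (5). The choice $c_0=v_0=1$ gives the initial values $(B_-(0),1)$.

### B. When do two levels meet?

If $\nu\notin\mathbb Z_{\ge0}$, then $v_0$ determines every coefficient in Eq. (S3), so the level is simple. Since $Ph_mP=h_{-m}$, the same holds if $\nu+m\notin\mathbb Z_{\ge0}$. A degeneracy therefore requires integer $m$. From now on $m$ is a positive integer.

Let $\nu\in\mathbb Z_{\ge0}$. The only free coefficients are $v_0$ and $u_\nu$, and the first equation at $n=\nu$ reads $v_0X_\nu=0$. If $X_\nu\ne0$, at most one solution remains up to scale.

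If $X_\nu=0$, both coefficients are free. The single condition $u_{\nu+m}=0$ then leaves a nonzero solution. The second equation at $n=\nu+m$ gives $v_{\nu+m+1}=0$, and all later coefficients vanish. This eigenstate is a polynomial times $e^{\alpha z}$.

Recurrence (5) is symmetric under $\nu\leftrightarrow\nu+m$, so it also applies to $h_{-m}$. For that Hamiltonian, $X_\nu=0$ means that the solution with $v_0=1$ has $u_\nu=0$. It terminates in the same way. Applying $P$ gives an eigenstate of $h_m$ that is a polynomial times $e^{-\alpha z}$. The two states are independent, which proves the crossing criterion.

### C. An overlap identity for the doublet

Take two independent real states $\psi,\psi'$ at a crossing. The functions $w^ne^{\alpha z}$ satisfy

$$
\langle w^je^{\alpha z}|P_a|w^ne^{\alpha z}\rangle=(\partial_z+\alpha)^j\big[(\alpha-z)^ne^{-\alpha z}\big]_{z=\alpha}=(-1)^nn!\,e^{-\alpha^2}\delta_{jn}.
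$$

Their norms are $O(M^n\sqrt{n!})$ for some $M$. By Sec. S1 B, the coefficients of $\psi$ and $\psi'$ are $O(M^n/n!)$ for large enough $M$. The expansions therefore converge in norm. If $\varphi(n)$ is a polynomial or $t^n$, we obtain

$$
\langle\psi|P_a\varphi(\mathcal N)\,i\sigma_y|\psi'\rangle=e^{-\alpha^2}\det W\sum_n(-1)^nn!\,\varphi(n)\,\Omega_n,\qquad \Omega_n=u_nv_n'-v_nu_n'.
$$

Put $Z_n=u_nv'_{n+1}-v_{n+1}u_n'$. The two lines of Eq. (S3) give $(n+1-\nu)\Omega_{n+1}=-\lambda Z_n$ and $\lambda(n+1)Z_n=(n-\nu-m)\Omega_n$. Hence

$$
(n+1)(n+1-\nu)\Omega_{n+1}=(\nu+m-n)\Omega_n .
$$

Descending from $n=\nu-1$ gives $\Omega_n=0$ for $n<\nu$. Ascending gives $(\nu+j)!\,\Omega_{\nu+j}=\binom mj\nu!\,\Omega_\nu$. Thus

$$
\langle\psi|P_a\varphi(\mathcal N)\,i\sigma_y|\psi'\rangle=C\sum_{j=0}^m(-1)^j\binom mj\varphi(\nu+j),\tag{S5}
$$

with $C=(-1)^\nu\nu!\,e^{-\alpha^2}\Omega_\nu\det W$. The sum is an $m$th difference. It vanishes on polynomials of degree below $m$ and equals $m!$ for $\varphi(n)=(-n)^m$.

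To see that $C\neq0$, it suffices to test one basis of the doublet. Choose $v_0=0$, $u_\nu=1$ for $\psi$, so that $v_\nu=0$, and choose $v'_0=1$ for $\psi'$. Then $\Omega_\nu=v'_\nu$. If this vanished, Eq. (S3) would give $u'_{\nu-1}=0$, then $v'_{\nu-1}=0$, and so on down to $v_0'=0$, a contradiction.

## S2. Why the product is a conserved charge

### A. Reverse the bias twice

Let $f(n)=(\nu-n)_m$, which obeys $(n-\nu-m)f(n)=(n-\nu)f(n-1)$. We also have $wf(\mathcal N)=f(\mathcal N-1)w$ and $d\,f(\mathcal N-1)=f(\mathcal N)\,d$. Entry by entry, Eq. (S2) gives

$$
\mathcal L_{-m}\begin{pmatrix}f(\mathcal N)&0\\0&f(\mathcal N-1)\end{pmatrix}
=\begin{pmatrix}f(\mathcal N-1)&0\\0&f(\mathcal N)\end{pmatrix}\mathcal L_m .\tag{S6}
$$

The matrix $\Theta$ in Eq. (4) is the projector $W\operatorname{diag}(0,1)W^{-1}$. Thus $Q(e)=\lambda^{-m}f(\mathcal N-\Theta)=\sum_kQ_ke^k$ satisfies

$$
(h_{-m}-e)Q(e)=\widetilde Q(e)(h_m-e),
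$$

where $\widetilde Q$ is also polynomial in $e$. Replace each $e^k$ by $h_m^k$ acting first. The right side vanishes, so $Q=\sum_kQ_kh_m^k$ obeys $h_{-m}Q=Qh_m$. Therefore $J_m=PQ$ commutes with $h_m$. On any solution of energy $e$ it acts as $PQ(e)$.

### B. Check self-adjointness on each level

On a simple level, $J_m$ is a real number. At a crossing, write

$$
\lambda^mPQ(e)=\sigma_zP_af(\mathcal N)+\sigma_z\Theta\,P_a[f(\mathcal N-1)-f(\mathcal N)].
$$

Because $\mathcal N^\dagger=P_a\mathcal NP_a$, each $P_a\varphi(\mathcal N)$ with real $\varphi$ is symmetric. The antisymmetric part of the real matrix $\sigma_z\Theta$ is a multiple of $i\sigma_y$. It multiplies a polynomial of degree $m-1$, so its matrix elements in the doublet vanish by Eq. (S5). Hence $J_m$ is Hermitian on each eigenspace. The direct sum of these blocks is its self-adjoint realization.

### C. Obtain the square from a Wronskian

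As a differential system for $(\tilde u,\tilde v)$, Eq. (S2) has the form $M_1\partial_w+M_0$, with

$$
M_1=\begin{pmatrix}w&-\kappa w/\eta\\ \kappa w/\eta&w-\lambda\end{pmatrix},\qquad \det M_1=\frac{w(w-2\alpha)}{\eta^2}.
$$

For any $e$, the solutions holomorphic in $|z|<\alpha$ form a two-dimensional space with coordinates $\psi(0)$. The charge acts on this space by a matrix $J(e)$ that is polynomial in $e$. Call its trace $\tau(e)$ and its determinant $-p(e)$.

By the Cayley–Hamilton theorem, $J_m^2-p(h)-\tau(h)J_m$ annihilates every eigenvector. Its formal adjoint, and hence the operator itself, then vanishes on all rapidly decreasing vectors. The part $J_m^2-p(h)$ is polynomial in $a,a^\dagger$, while the rest is $P_a$ times a polynomial. On $e^{sz}$ times a constant spinor, these parts give polynomial multiples of $e^{sz}$ and $e^{-sz}$. They must vanish separately, so $J_m^2=p(h)$.

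To find $p$, let $\varrho(w)$ be the Wronskian of two solutions after applying $Q(e)$, divided by their original Wronskian. Reversing the bias adds $\operatorname{diag}(-m,m)$ to $M_0$. Liouville's formula gives $\varrho'=2\alpha m\varrho/[w(2\alpha-w)]$. At $z=0$ we have $\det J(e)=\varrho\det\sigma_z$, so

$$
\varrho(w)=p(e)\Big(\frac{w}{2\alpha-w}\Big)^m.\tag{S7}
$$

For $\nu\notin\mathbb Z$, evaluate this at the regular singular point $w=0$. One Frobenius solution starts with $v_0=1$, and the other with $u_\nu=1$, $v_\nu=0$. Their Wronskian, suitably ordered, begins with $w^\nu$.

The image of the first solution has lower component $\lambda^{-m}(\nu+1)_m+O(w)$. In the second, $f$ removes $u_\nu,\ldots,u_{\nu+m-1}$ and $v_{\nu+1},\ldots,v_{\nu+m}$. Its image begins with $\lambda^{-m}(-1)^mm!\,u_{\nu+m}w^{\nu+m}$ in the upper component. Comparison with Eq. (S7) gives

$$
(2\alpha)^{-m}p(e)=\lambda^{-2m}(-1)^mm!\,(\nu+1)_m\,u_{\nu+m}.
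$$

For the second solution, Eq. (S4) with $c_{\nu+1}=\lambda(\nu+1)$ produces $(\hat X_n,\hat Y_n)$ for $n\ge\nu+1$. In particular,

$$
\hat X_{\nu+m}=(-\lambda)^mm!\,(\nu+1)_m\,u_{\nu+m}.\tag{S8}
$$

This proves Eq. (6) for $\nu\notin\mathbb Z$, and hence for all $e$, since both sides are polynomials.

At $\nu\in\mathbb Z_{\ge0}$, the coefficient of $Y_\nu$ in Eq. (5) vanishes, so $X_{\nu+m}=X_\nu\hat X_{\nu+m}$. The divisibility of constraint polynomials [3] and its relation to the charge square [9,10] thus extend to the whole family.

### D. Compare with the known charge

In the AQRM, every commuting operator of the form $P_a$ times a polynomial is a polynomial in $h$ times a minimal generator, whose square has degree $m$ in $h$ [5, Theorems 2.1 and 2.2]. Here $p_m$ is monic of degree $m$, as is the square of the charge in Ref. [9]. The two charges therefore agree up to sign.

Both depend polynomially on $\delta$, so the sign can be read at $\delta=0$. There $(\nu-\mathcal N)u=\lambda wu$ and $(\nu+m-\mathcal N)v=-\lambda dv$. Iteration gives $W^{-1}QW=\operatorname{diag}(w^m,(-d)^m)$, so $PQ$ is the bare exchange of Ref. [9].

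## S3. Which states have zero charge?

The kernel of $J_m$ is spanned by energy eigenvectors. By Eq. (S6), an eigenvector lies in it exactly when $f(n)u_n=f(n-1)v_n=0$ for all $n\ge0$. Its nonzero coefficients must therefore lie among

$$
u_\nu,\ldots,u_{\nu+m-1},\qquad v_{\nu+1},\ldots,v_{\nu+m}.\tag{S9}
$$

In particular $N=\nu+m$ is a nonnegative integer and the state is finite. As in Sec. S1 B, the condition $u_N=0$ makes all coefficients beyond $n=N$ vanish.

If $N<m$, then $\nu<0$, and Eq. (S9) places no restriction on the low coefficients. The only candidate has $v_0=1$. It satisfies $u_N=0$ exactly when $X_N=0$.

If $N\ge m$, the only candidate starts with $u_\nu=1$, $v_\nu=0$. By Eq. (S8), it satisfies $u_N=0$ exactly when $p_m(e)=0$. This proves Eq. (8).

In both cases there is at most one zero mode at a given energy. If $p_m$ vanished at a crossing, self-adjointness would make $J_m$ vanish on the entire doublet. Hence $p_m>0$ at every crossing, and every zero mode is nondegenerate. Since $\det J(e)=-p_m(e)$, the two charges at a crossing are opposite.

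The numbers $B_\pm(\nu+j)$ depend on $e$ only through $U\bar e/\eta$. By Eq. (5), $p_m$ has degree exactly $m$ for $U=0$ and $2m$ otherwise. The kernel is therefore finite dimensional.

To prove the threshold (9), put $\Lambda=m/2+\alpha\lambda$, so that $\mu=N-\Lambda$. For $\nu\le n\le N$ we have $|n-\mu|\le\Lambda$. If $U\ge0$ and $N\ge0$, then

$$
\eta B_\pm(n)\ge\delta+U(\alpha^2-\Lambda)-|\kappa|\Lambda=\delta-\delta_* .
$$

For $\delta>\delta_*$, all $B_\pm$ entering either test in Eq. (8) are positive. The remaining coefficients in Eq. (5) are nonnegative on this range. The tested quantity is then positive, so no zero mode exists.

For $\kappa\ge0$ and $N=0$, we have $\eta X_0=\delta-\delta_*$. At $\delta=\delta_*$ the zero mode is $e^{\alpha z}W(0,1)^{\mathsf T}$. Negative $U$ is covered by conjugation with $\sigma_x$, which reverses $\delta$, $U$, and $\kappa$.

The second alternative in Eq. (8) also occurs. For $m=1$ and $U=0$ it reads $(\delta-\kappa/2)^2=4g^2(\kappa^2g^2-N)$, which has real solutions whenever $1\le N\le\kappa^2g^2$.

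## S4. How close can the charge come to zero?

Take the AQRM, so that $\lambda=2\alpha$ and $B_\pm=\delta$. The bound is trivial at $\delta=0$, and conjugation with $\sigma_x$ lets us assume $\delta>0$. Put $b=a+\alpha$ and $K=b^\dagger b-\nu$. A real normalized joint eigenvector satisfies

$$
Ku=-\delta v,\qquad (d^\dagger d-\nu-m)v=-\delta u,\qquad P_af(\mathcal N)u=\gamma\delta v,\qquad \gamma=\frac{\lambda^mq}{\delta}.\tag{S10}
$$

Equation (7) is the statement $|\gamma|\ge(m-1)!\,e^{-2\alpha^2}$. Subsections A–C treat three regions that cover all levels. Subsection D proves an inequality used in the third region.

### A. High levels: use the positive recurrence

Suppose $\nu\ge-m$ and $\delta^2+\lambda^2(\nu+1)\ge0$. For $m=1$, we have $\hat X_{\nu+1}=\lambda^2(\nu+1)+\delta^2\ge\delta^2$. For $m\ge2$, Eq. (5) gives

$$
\begin{aligned}
\hat Y_{\nu+j+1}&=j(m-j)\hat Y_{\nu+j}+\delta\hat X_{\nu+j},\\
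\hat X_{\nu+j+1}&=[\lambda^2(\nu+j+1)+\delta^2]\hat X_{\nu+j}+j(m-j)\,\delta\hat Y_{\nu+j}.
\end{aligned}
$$

All terms are nonnegative for $0\le j<m$, and $\hat Y_{\nu+1}=\delta$. Hence $\hat X_{\nu+m}\ge\delta^2\prod_{j=1}^{m-1}j(m-j)$. Equation (6) says $\hat X_{\nu+m}=\gamma^2\delta^2$, so

$$
|\gamma|\ge(m-1)!.\tag{S11}
$$

### B. Low levels: invert the product

Suppose $\zeta=-\nu-m>0$. Then

$$
\frac{(-1)^m}{f(n)}=\frac1{(n+\zeta+1)_m}=\frac1{(m-1)!}\int_0^1t^{n+\zeta}(1-t)^{m-1}dt .
$$

Multiplying by $n-\nu$ removes the last factor of $(n+\zeta+1)_m$. Also $e^{-\alpha z}P_av=e^{2\alpha^2-\lambda w}\tilde v(\lambda-w)$. Solve the third equation in (S10) for $u$ and apply $K=\mathcal N-\nu+\lambda w$. For $m\ge2$ this gives

$$
\tilde v(w)=\frac{(-1)^{m-1}\gamma\,e^{2\alpha^2}}{(m-1)!}\int_0^1t^\zeta\,\tilde v(\lambda-tw)\Big(-\frac{\partial}{\partial t}\Big)\big[(1-t)^{m-1}e^{-\lambda tw}\big]dt.\tag{S12}
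$$

For $m=1$, the term $e^{-\lambda w}\tilde v(\lambda-w)$ is added to the integral.

For $0\le w\le\lambda$, the weight multiplying $t^\zeta\tilde v$ is nonnegative and has total mass one, including this extra term. Now take the maximum of $|\tilde v|$ over $[0,\lambda]$, which is nonzero. We obtain $1\le|\gamma|e^{2\alpha^2}/(m-1)!$.

### C. Intermediate levels: vary the coupling at fixed $\nu$

It remains to treat

$$
\nu+m\ge0,\qquad r=-\nu>1,\qquad 0<\delta^2<\lambda^2(r-1).\tag{S13}
$$

Here $K\ge r$. We connect the given level to the region of Sec. S4 A along a path on which $\nu$ is constant.

#### 1. Construct the path

Let $\nu_n(\alpha,\delta)=e_n+\alpha^2-m/2$ belong to the given level, with levels ordered by energy. Wherever $\nu_n<0$, the level is simple and analytic in the parameters. For $\delta>0$ it then obeys

$$
\partial_\delta\nu_n=2\langle u|v\rangle=-2\langle u|K|u\rangle/\delta<0 .
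$$

Once negative, $\nu_n$ therefore decreases strictly with $\delta$. Its value $\nu_n^0$ at $\delta=0$ is independent of $\alpha$ and must exceed the given $\nu$. The min–max principle, applied to states with $\sigma_z=-1$, gives $\nu_n\to-\infty$ as $\delta\to\infty$.

For each $\alpha>0$ there is thus a unique $\delta(\alpha)>0$ with $\nu_n=\nu$. It is smooth by the implicit function theorem. Since $\|\sigma_z\|=1$, it is at least $\nu_n^0-\nu>0$.

As $\alpha$ decreases from its given value, the last inequality in Eq. (S13) must first become an equality at some $\alpha_0>0$. Equation (S11) applies there. It suffices to show that $e^{2\alpha^2}|\gamma|$ is nondecreasing from $\alpha_0$ up to the given coupling.

#### 2. Differentiate the charge

We differentiate the eigenvalue of the commuting operator, as is done for prolate spheroidal functions [15]. By Eq. (S10), the symmetric operator $G=P_af(\mathcal N)+\gamma K$ annihilates $u$. Hence

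$$
\langle u(\alpha')|\,G(\alpha')-G(\alpha)\,|u(\alpha)\rangle=0 .
$$

Dividing by $\alpha'-\alpha$ shows that $\gamma$ is differentiable and that $\langle u|\partial_\alpha G|u\rangle=0$. Only norm continuity of $u$ is needed.

Put $\hat x=a+a^\dagger$. Since $\partial_\alpha\mathcal N=[\hat x,\mathcal N]$, we have

$$
\partial_\alpha[P_af(\mathcal N)]=-\{\hat x,P_af(\mathcal N)\},\qquad \partial_\alpha K=\hat x+\lambda .
$$

With expectations taken in $u$, it follows that

$$
\gamma'\langle K\rangle+\gamma\big[2\langle\hat xK\rangle+\langle\hat x+\lambda\rangle\big]=0 .
$$

Use $\hat x=b+b^\dagger-\lambda$ and $\langle b^\dagger K\rangle=\langle Kb\rangle=\langle bK\rangle-\langle b\rangle$. The bracket becomes $4\langle aK\rangle$. Next insert $a=d+\alpha$ and $u=-\delta K^{-1}v$. With $s=-dv$, the result is

$$
\big(e^{2\alpha^2}\gamma\big)'=4\,e^{2\alpha^2}\gamma\,\frac{\langle v|K^{-1}|s\rangle}{\langle v|K^{-1}|v\rangle}.\tag{S14}
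$$

The denominator is positive. The proof is complete once the numerator is shown to be nonnegative under conditions (S13).

### D. Why the derivative has a fixed sign

Expand $v$ and $s$ in the number states of $b$, with real coefficients $x_j$ and $s_j$. The eigenvalues of $K$ are $k_j=j+r$. Since $d=b-\lambda$, the definition of $s$ and Eq. (S10) give

$$
\sqrt{j+1}\,x_{j+1}=\lambda x_j-s_j,\qquad \sqrt j\,s_{j-1}=\lambda s_j-\beta_jx_j,\qquad \beta_j=\nu+m+\frac{\delta^2}{k_j}>0 .\tag{S15}
$$

We must prove $\sum_jx_js_j/k_j\ge0$. The individual terms may have either sign.

#### 1. Control the partial sums

Introduce the Turán-type determinant [16]

$$
T_j=\lambda\sqrt j\,(x_{j-1}s_j-x_js_{j-1}),\qquad T_0=0,
$$

and put $\theta_j=j-\beta_j-\lambda^2$. Eliminating either index with Eq. (S15) gives two expressions,

$$
T_j=\lambda\beta_jx_j^2+\lambda s_j^2+\theta_jx_js_j=\lambda\beta_jx_{j-1}^2+\lambda s_{j-1}^2+\theta_jx_{j-1}s_{j-1}.\tag{S16}
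$$

The first holds for $j\ge0$ and the second for $j\ge1$. With $\rho_j=\beta_j-\beta_{j+1}=\delta^2/(k_jk_{j+1})$, they imply

$$
T_{j+1}-T_j=(1+\rho_j)x_js_j-\lambda\rho_jx_j^2 .
$$

The partial sums $S_i=\sum_{j<i}(1+\rho_j)x_js_j$ therefore satisfy $S_i\ge T_i$. In particular $S_0=0$ and $\lim_iS_i\ge0$.

Suppose some partial sum is negative. The minimum is then attained at an index $i\ge1$, where $x_{i-1}s_{i-1}\le0\le x_is_i$. If $\theta_i\ge0$, the first form in Eq. (S16) gives $T_i\ge0$. If $\theta_i\le0$, the second form does. Both contradict $T_i\le S_i<0$, so every $S_i$ is nonnegative. Summation by parts now yields

$$
\sum_j\omega_j(1+\rho_j)x_js_j\ge0\quad\text{for every nonincreasing sequence }\omega_j\ge0.\tag{S17}
$$

#### 2. Split the weight

Set $\ell_j=k_j(1+\rho_j)=k_j+\delta^2/k_{j+1}$, $L=\lambda^2+r$, and $\chi_j=\max(L-\ell_j,0)$. Then

$$
\frac1{k_j}=\frac{1+\rho_j}{\max(\ell_j,L)}+\frac{\chi_j}{Lk_j}.\tag{S18}
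$$

The sequence $\ell_j$ is convex, and $\ell_0<L$ by Eq. (S13). Thus $\max(\ell_j,L)$ is nondecreasing. By Eq. (S17), the first term contributes a nonnegative sum.

For the second term, square the second equation in (S15). This gives $2\lambda\beta_jx_js_j\ge\lambda^2s_j^2-js_{j-1}^2$, and therefore

$$
2\lambda\sum_j\frac{\chi_j}{k_j}x_js_j\ge\sum_{j\ge1}\Big(\frac{\lambda^2\chi_{j-1}}{k_{j-1}\beta_{j-1}}-\frac{j\chi_j}{k_j\beta_j}\Big)s_{j-1}^2 .
$$

The product $k_j\beta_j=(\nu+m)k_j+\delta^2$ is nondecreasing. It is thus enough to check $\lambda^2\chi_{j-1}\ge j\chi_j$ for $j\ge1$.

#### 3. Check the remaining coefficients

We may assume $\chi_j>0$. Put $y=\delta^2/k_{j+1}$, so that $\chi_j=\lambda^2-j-y$. Since $\ell_j-\ell_{j-1}=1-y/k_j$, we have $\chi_{j-1}\ge\chi_j+1-y/k_j$. Using $\lambda^2-j>y$, we find

$$
\lambda^2\chi_{j-1}-j\chi_j\ \ge\ y\chi_j+\lambda^2\Big(1-\frac y{k_j}\Big).\tag{S19}
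$$

If $y\le k_j$, the right side is nonnegative. Otherwise $\lambda^2>y+j>k_{j+1}$, and $\delta^2<\lambda^2(r-1)$ gives

$$
\chi_j\ge\frac{\lambda^2(j+2)}{k_{j+1}}-j\ge\frac{2\lambda^2}{k_{j+1}}\ge\frac{\lambda^2}{k_j}.
$$

The right side of Eq. (S19) is again nonnegative. Hence $\langle v|K^{-1}|s\rangle\ge0$, and Eq. (7) is proved.

### E. Why the constant cannot be improved

Evaluate the third equation in (S10) at $z=\alpha$. It gives $(\nu)_m\,u(-\alpha)=\gamma\delta\,v(\alpha)$. Equation (S3) at $n=0$ gives $\nu\,u(-\alpha)=\delta\,v(-\alpha)$. Therefore

$$
\gamma\,v(\alpha)=(\nu+1)_{m-1}\,v(-\alpha).
$$

In the ground state as $\delta\to0$, we have $\nu\to-m$, and $v$ converges in norm to a multiple of $e^{\alpha z}$. Point evaluation is continuous in Bargmann space, so $\gamma\to(-1)^{m-1}(m-1)!\,e^{-2\alpha^2}$.

### F. How the Stark term reverses hidden parity

Let $\kappa=0$. The right side of Eq. (S1) is then $h_{\rm A}-\bar e$, where $h_{\rm A}$ is the AQRM with coupling $\alpha$, bias $m$, and tunneling

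$$
\delta_e=\delta+U\bar e=\frac{\delta+Ue}{1-U^2}.
$$

Since $A$ commutes with $P$, Eq. (4) shows that $\psi$ and the AQRM eigenvector $A^{1/2}\psi$ have the same charge. This proves the Stark form of Eq. (7). They also have the same level index, because congruence preserves the numbers of negative and zero eigenvalues.

In the AQRM, the min–max principle on the lower displaced ladder gives $\nu_n\le n-m$. The lowest $m$ levels are therefore simple. Their charges are continuous in the tunneling, as $q\langle\phi|\psi\rangle=\langle J_m\phi|\psi\rangle$ for any fixed rapidly decreasing $\phi$. By Eq. (7), their signs can change only at zero tunneling. Reference [9] computes the slopes there:

$$
\partial_\delta q_n\big|_{\delta=0}=(-1)^{m-1-n}e^{-2\alpha^2}\sum_{j=0}^n\binom nj(m-1-j)!\,(2\alpha)^{2j-m},\qquad 0\le n<m.
$$

In the Stark model it follows that $\operatorname{sgn}q_n=(-1)^{m-1-n}\operatorname{sgn}(\delta+Ue_n)$.

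For $U\ne0$, evaluate Eq. (S1) at $e=-\delta/U$, where $\delta_e=0$ and $\bar e=-\delta/U$. For $n<m$, its $n$th eigenvalue is $n-m/2-\alpha^2+\delta/U$. By congruence, this has the sign of $e_n+\delta/U$. Multiplying by $U$ proves Eq. (10).

## S5. From the doublet overlap to bias mixing

In the Bargmann representation,

$$
\begin{aligned}
(P_at^{\mathcal N}\psi)(z)&=e^{\alpha(1-t)(\alpha-z)}\,\psi\big(-tz-(1-t)\alpha\big),\\
(R_t\psi)(z)&=e^{(1+t)\xi(z-\xi)}\,\psi\big(-tz+(1+t)\xi\big).
\end{aligned}
$$

For the stated $\xi$, these give $R_t=e^{-2\alpha^2(1-t)/(1+t)}P_at^{\mathcal N}$. The states $\psi_\pm$ are real, so the expectation in Eq. (11) equals $\langle\psi_+|R_t\,i\sigma_y|\psi_-\rangle$. Equation (S5) with $\varphi(n)=t^n$ proves Eq. (11), including $C\ne0$.

The opposite charges of the two states give

$$
2q\langle\psi_+|\sigma_x|\psi_-\rangle=\langle\psi_+|\,[\sigma_xPQ(e)]^\dagger-\sigma_xPQ(e)\,|\psi_-\rangle .
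$$

Here $\sigma_xPQ(e)=-i\sigma_yP_aQ(e)$, and every spin entry of $P_aQ(e)$ is a symmetric oscillator operator. Any $2\times2$ matrix $M$ satisfies $M^{\mathsf T}i\sigma_y+i\sigma_yM=(\operatorname{tr}M)\,i\sigma_y$. The right side is therefore

$$
\lambda^{-m}\langle\psi_+|P_a[f(\mathcal N)+f(\mathcal N-1)]\,i\sigma_y|\psi_-\rangle .
$$

The polynomial has leading term $2(-\mathcal N)^m$. By Eq. (S5), this expression equals $2\,m!\,C/\lambda^m$, which proves Eq. (12).
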